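\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ai}{\mathrm{Ai}}
\allowdisplaybreaks

\begin{document}

\title{Delay-Minimal Transmission over Fading Channels:\\ The Power-Delay Tradeoff to Within a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter that buffers randomly arriving data and sends it over a fading channel is considered. Its rate is chosen {\it online}, and the goal is to characterize $Q^*(\delta)$, the smallest long term average backlog that is possible when the average power exceeds the minimum needed for stability by at most $\delta$. The square-root law of Berry and Gallager gives a lower bound of order $\delta^{-1/2}$, which known policies meet up to a logarithmic factor. It is shown that
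\[
Q^*(\delta)=\sqrt{\kappa/\delta}+\tfrac{\beta}{2}\log(1/\delta)+O(1)\quad\text{as }\delta\to0,
\]
with $\kappa$ and $\beta$ given {\it explicitly}. The optimal delay is thus determined up to a bounded number of slots. The result holds, under smoothness and moment conditions, for all regenerative arrival and fading processes, including i.i.d.\ and finite-state Markov ones, and the converse covers every online policy. The approach is to cut time into {\it renewal} epochs, and to express the water level used at each backlog in terms of the optimal long term cost. The resulting policy is a water-filling rule with a backlog-dependent {\it threshold}, given in closed form by the Airy function.
\end{abstract}

\section{Introduction}

A transmitter that may delay its data can save power, by waiting for good channel states and by spreading bursts over time. If delay is ignored, the minimum average power $P_\infty$ is achieved by water-filling over the fading states \cite{gv}. This serves data at exactly the arrival rate, and the average backlog is infinite. A basic question is therefore how small the average backlog, or equivalently the average delay, can be made with an additional power $\delta$. In this work, we answer this question up to an additive constant.

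The problem was formulated by Berry and Gallager \cite{bg}. They prove a lower bound of order $\delta^{-1/2}$ for a class of admissible policies, and study simple policies that switch between two rate allocations. Neely \cite{neely} extends the lower bound to multiuser downlinks and achieves a delay of order $\delta^{-1/2}\log(1/\delta)$. He also shows that the tradeoff becomes logarithmic when the minimum power is piecewise linear in the rate. The opposite regime of small delays is treated in \cite{berry}, and a similar logarithmic factor appears for finite batteries in \cite{sk}.

More is known for birth-death and Brownian queues. Order bounds for state-dependent M/M/1 queues are derived in \cite{vm}. Recently, Qu and Varma \cite{qv} obtained the order $\delta^{-1/2}$, with no logarithmic factor, for a Markovian queue with controlled arrival rate. Optimal service rates for the M/M/1 queue are computed by a one-parameter recursion in \cite{gh}. Drift control of a Brownian queue is solved in \cite{ahs}, and is used for asymptotically optimal pricing in \cite{kr}. These models have no fading. To our knowledge, the leading constant of the tradeoff in \cite{bg} has not been found, even for a static channel.

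Our use of renewal epochs follows the work of Arafa, Yang, Ulukus and Poor \cite{ayup} on the age of information of a sensor with a finite battery. They reduce the long term problem to a single renewal epoch, and subtract a trial value of the average cost as in \cite{dink}. They then solve the optimality conditions one battery level after another, which expresses every threshold explicitly in terms of the trial value. A last condition, at the empty battery, determines that value. Their recursion is exact because the battery moves in unit steps. A data backlog makes jumps of arbitrary size, and we solve our optimality equation approximately, by correcting a Brownian solution, with an error small enough to cost only a bounded backlog.

In this paper, we show that $Q^*(\delta)=\sqrt{\kappa/\delta}+\frac\beta2\log(1/\delta)+O(1)$. The constant $\kappa$ depends on the curvature of the minimum power, on the variance of the net input under water-filling, and on the first zero of the Airy function. The constant $\beta$ depends on third-order quantities, and has no counterpart in the Brownian model. In particular, the logarithmic factor in the known upper bound is not needed, and the logarithm that does occur is additive.

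\section{System Model and Problem Formulation}

Time is slotted. In slot $n$, an amount $A_n\geq0$ of data arrives and the channel is in state $H_n$. The transmitter sends $U_n\in[0,Q_{n-1}+A_n]$ using power $P(H_n,U_n)$, where $P(h,\cdot)$ is convex and nondecreasing with $P(h,0)=0$. The backlog evolves as
\begin{align}
Q_n=Q_{n-1}+A_n-U_n,\qquad Q_0=0.
\end{align}
The input $\{(A_n,H_n)\}$ is a concatenation of i.i.d.\ {\it epochs}, and the transmitter knows when an epoch begins. We write $T$ for the length of a generic epoch, $\bar T=\E[T]$, and $\sum_t$ for a sum over its slots. For i.i.d.\ inputs $T=1$. For an irreducible finite Markov chain started in a reference state, an epoch begins at each visit to that state.

An online policy chooses $U_n$ from the input up to slot $n$, and may randomize. Let
\begin{align}
\bar P\triangleq\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\E[P(H_t,U_t)],\qquad \bar Q\triangleq\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\E[Q_t].
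\end{align}
By Little's law, the average delay is $\bar Q$ divided by the arrival rate. We make the following assumption throughout.

\begin{assumption}\label{as}
There exist $\nu>y_0>0$ such that the following hold.

(i) For $|v-\nu|\leq y_0$, the maximum $g(h,v)\triangleq\max_{u\geq0}\{vu-P(h,u)\}$ is attained at a unique point $u(h,v)$, which is Lipschitz in $v$, uniformly in $h$.

(ii) All moments of $Z\triangleq T+\sum_t\left(A_t+u(H_t,\nu+y_0)\right)$ are finite.

(iii) Let $X(y)\triangleq\sum_t\left(A_t-u(H_t,\nu+y)\right)$ and $m_j(y)\triangleq\E[X(y)^j]/\bar T$. Then, for some $r>0$, $\sigma^2>0$ and real $b,\tau$,
\begin{align}\label{mom}
m_1(y)=-ry-\tfrac b2y^2+O(|y|^3),\qquad m_2(y)=\sigma^2+\tau y+O(y^2).
\end{align}
\end{assumption}

Since $u(h,\cdot)$ is nondecreasing, $|X(y)|\leq Z$. By (i) and (ii), $m_3(y)=\mu+O(|y|)$ with $\mu\triangleq m_3(0)$.

Here $\nu$ is the water level at which service balances arrivals, and we call an offset $y$ from it a {\it price}. The number $\sigma^2$ is the asymptotic variance of the net input under water-filling, and $1/r$ is the second derivative of the minimum power with respect to the arrival rate.

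For the Gaussian channel, $P(h,u)=(e^u-1)/h$ and $u(h,v)=(\log vh)^+$. Assumption~\ref{as} then holds for i.i.d.\ Rayleigh fading with independent i.i.d.\ arrivals that have a positive mean and all moments. It also holds for finite-state Markov inputs, provided that $\sigma^2>0$, the arrival rate is positive, and no state lies exactly at the cutoff $h=1/\nu$.

Let $P_\infty\triangleq\E[\sum_tP(H_t,u(H_t,\nu))]/\bar T$. The goal is to characterize
\begin{align}\label{prob}
Q^*(\delta)\triangleq\inf\{\bar Q:\ \bar P\leq P_\infty+\delta\},
\end{align}
where the infimum is over all online policies. Let $-a=-2.3381\ldots$ be the largest zero of the Airy function $\Ai$, and define
\begin{align}\label{consts}
\kappa\triangleq\frac{2a^3}{27}\,\frac{\sigma^4}{r},\qquad
\beta\triangleq\frac{b\sigma^2}{3r^2}-\frac\tau r-\frac{2\mu}{3\sigma^2}.
\end{align}

\begin{theorem}\label{main}
As $\delta\to0$,
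\begin{align}\label{law}
Q^*(\delta)=\sqrt{\frac\kappa\delta}+\frac\beta2\log\frac1\delta+O(1).
\end{align}
\end{theorem}

Equivalently, the least average power that allows an average backlog $Q\to\infty$ is
\[
P_\infty+\frac{\kappa}{Q^2}\left(1+\frac{2\beta\log Q}{Q}+O\left(\frac1Q\right)\right).
\]

If data is rescaled by $\alpha$ and power by $\gamma$, then $r,b,\sigma^2,\tau,\mu$ are multiplied by $\alpha^2/\gamma$, $\alpha^3/\gamma^2$, $\alpha^2$, $\alpha^3/\gamma$, $\alpha^3$, respectively. Hence $\kappa$ is multiplied by $\alpha^2\gamma$ and $\beta$ by $\alpha$, and (\ref{law}) does not depend on the units. In all proofs we choose units in which $\sigma^2=r=2$, so that
\begin{align}\label{norm}
\kappa=\frac{4a^3}{27},\qquad\beta=\frac b6-\frac\tau2-\frac\mu3.
\end{align}
We approach (\ref{prob}) through the parameterized problem
\begin{align}
J(\eta)\triangleq\inf\{\bar P-P_\infty+\eta\bar Q\},\qquad\eta=L^{-3},
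\end{align}
for large $L$. The symbols $C$, $c$ and $O(\cdot)$ refer to positive constants that depend only on the model.

\section{Brownian Case: A Review}

This section motivates our construction. Only its notation and Lemma~\ref{airy} are used in the proofs.

Suppose that the backlog is a diffusion with variance $2$ and drift $-2y$, and that the running cost is $y^2+\eta Q$. The optimal price $y(q)$ and the optimal average cost $\lambda$ then satisfy $y'-y^2+\eta q=\lambda$. For each trial value $\lambda$, the solution that grows at infinity is explicit:
\[
y(q)=-\frac1L\,\frac{\Ai'}{\Ai}\left(\frac qL-\lambda L^2\right).
\]
Service that finds the buffer empty is lost at a cost of order one, whereas typical prices have order $1/L$. The price must therefore diverge at $q=0$, as in state-constrained control \cite{ll}, and this gives $\lambda=a\eta L$. The resulting process is the Ferrari--Spohn diffusion \cite{fs}.

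For $x>0$, we use the notation
\begin{align}
z\triangleq\frac xL,\quad F(z)\triangleq-\frac{\Ai'(z-a)}{\Ai(z-a)},\quad f(x)\triangleq\frac{F(z)}L,\quad\theta(x)\triangleq\frac1x+\frac{\sqrt{\min\{z,L\}}}L.
\end{align}

\begin{lemma}\label{airy}
As $z\to0$, $F=-z^{-1}+O(z)$, $F'=z^{-2}+O(1)$ and $F''=-2z^{-3}+O(1)$. As $z\to\infty$, $F\sim\sqrt z$ and $F'\sim1/(2\sqrt z)$. Moreover,
\begin{align}\label{ric}
f'-f^2=\eta(aL-x),\qquad f''-2ff'=-\eta,
\end{align}
and, for $0<x\leq L^2$ and $0\leq j\leq4$,
\begin{align}\label{fb}
|f^{(j)}|\leq C\theta x^{-j},\qquad f'\geq c\theta/x,\qquad0\leq f+1/x\leq Cz/L.
\end{align}
\end{lemma}

\begin{proof}
The Airy equation gives $F'=F^2-z+a$, and hence (\ref{ric}). The expansions at $0$ follow from the power series of $\Ai$ at its simple zero $-a$. Those at infinity follow from $\Ai'(t)/\Ai(t)=-\sqrt t-1/(4t)+O(t^{-5/2})$, see \cite[Ch.~9]{nist}. The function $\Ai$ is entire of order $3/2$, and its zeros $-a_k\leq-a$ are real. Its Hadamard product therefore gives $F'(z)=\sum_k(z+a_k-a)^{-2}$. Thus $F'\geq z^{-2}$ and $|F^{(j+1)}|\leq(j+1)!\,z^{-j}F'$. Together with the expansions, this gives (\ref{fb}), since $\theta=(z^{-1}+\sqrt z)/L$ for $x\leq L^2$.
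\end{proof}

The Brownian model ignores third-order terms, which have size $x^{-3}$ near the empty buffer. The backlog has density about $x^2/L^3$ there, so these terms add up to order $\eta\log L$. This is the origin of $\beta$. In the next section, we show that the correct value of the cost is
\begin{align}
\lambda_L\triangleq\eta\,(aL+\beta\log L),
\end{align}
up to $O(\eta)$.

\section{General Arrivals and Fading}

\subsection{Renewal-Type Policies}

Define the excess power in slot $t$ by $\ell_t\triangleq P(H_t,U_t)-\nu U_t+g(H_t,\nu)\geq0$. Then
\begin{align}\label{power}
\sum_{t=1}^nP(H_t,U_t)=\sum_{t=1}^n\ell_t+\sum_{t=1}^n\left(\nu A_t-g(H_t,\nu)\right)+\nu(Q_0-Q_n).
\end{align}
By the renewal reward theorem and $m_1(0)=0$, the second sum on the right has mean $nP_\infty+o(n)$.

For one epoch, let $\ell\triangleq\sum_t\ell_t$ and $\Delta\triangleq\sum_t(A_t-U_t)$. Since $\partial_vg=u$, the function
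\[
G(y)\triangleq\sum_t\left(g(H_t,\nu+y)-g(H_t,\nu)-yA_t\right)
\]
satisfies $G(0)=0$ and $G'=-X$. By the definition of $g$, any choice of rates obeys
\begin{align}\label{fen}
\ell+y\Delta\geq-G(y),\qquad|y|\leq y_0.
\end{align}
Equality holds for the rates $u(H_t,\nu+y)$. For these rates $\Delta=X(y)$, and we write $\ell(y)$ for the excess power. Thus
\begin{align}\label{ell}
\frac{\E[\ell(y)]}{\bar T}=\int_0^ym_1(s)\,ds-ym_1(y)=y^2+\frac b3y^3+O(y^4).
\end{align}

The next lemma reduces the converse to a single epoch. The proof is in Appendix~\ref{app1}.

\begin{lemma}\label{red1}
Let $V$ be Lipschitz and $\lambda\geq0$. Suppose that for every initial backlog $q\geq0$ and every feasible choice of rates in an epoch, possibly depending on the whole epoch,
\begin{align}\label{sub}
\frac1{\bar T}\E\left[\ell+V(q+\Delta)-V(q)\right]+\eta\min\{q,L^2\}\geq\lambda.
\end{align}
Then every policy with $\bar Q<\infty$ satisfies $\bar P\geq P_\infty$ and
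\[
\left(1+\frac1{y_0L^2}\right)(\bar P-P_\infty)+\eta\bar Q\geq\lambda-C\eta.
\]
\end{lemma}

A {\it renewal-type policy} is specified by a continuous function $y(q)$ with values in $[-y_0,y_0]$. If an epoch starts with backlog $q$, then in each of its slots the policy sends
\[
U_t=\min\{u(H_t,\nu+y(q)),\,Q_{t-1}+A_t\}.
\]
Let $I$ be the total offered service that goes unused in the epoch. The epoch ends with backlog $q'=q+X(y(q))+I$, and
\begin{align}\label{refl}
0\leq I\leq(Z-q)^+,\qquad I>0\ \Rightarrow\ q'\leq Z,\qquad\ell\leq\ell(y(q))+\nu I.
\end{align}
The second statement holds because $I>0$ only if the buffer empties. The third holds because $P(h,\cdot)$ is nondecreasing. The backlogs at the starts of epochs form a Markov chain, which is Feller since $q'$ is continuous in $q$. The proof of the next lemma is in Appendix~\ref{app2}.

\begin{lemma}\label{red2}
Suppose that this chain has an invariant law under which $\E[\ell]/\bar T+\eta\E[q]\leq\lambda<\infty$. Then the policy, started with dummy data drawn from this law, achieves $\bar P-P_\infty+\eta\bar Q\leq\lambda+C\eta$.
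\end{lemma}

\subsection{Renewal State Analysis}

We now evaluate the change of a test function over one epoch. We use the shifted backlog $x=q+x_0$, where $x_0$ is a large constant.

\begin{lemma}\label{taylor}
Let $\Phi'=\varphi$, where $\varphi$ is continuous and $|\varphi(s)|\leq C(1+s^2)$ on $\mathbb R$. Let $x\geq1$, and suppose that $\varphi$ is $C^3$ on $[x/2,3x/2]$, with $|\varphi^{(j)}|\leq\psi x^{-j}$ there for $0\leq j\leq3$ and some $\psi\leq Cx^2$. Then, for $|y|\leq y_0$,
\[
\frac{\E[\Phi(x+X(y))-\Phi(x)]}{\bar T}=\varphi m_1(y)+\frac{\varphi'}2m_2(y)+\frac{\varphi''}6m_3(y)+O(\psi x^{-3}+x^{-4}),
\]
where $\varphi$ and its derivatives are evaluated at $x$.
\end{lemma}

\begin{proof}
If $|X|\leq x/2$, the third-order Taylor remainder is at most $\psi x^{-3}Z^4$. If $|X|>x/2$, both the increment and the Taylor polynomial are at most $CZ^3$ in absolute value, and $\E[Z^3;Z>x/2]\leq Cx^{-4}$.
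\end{proof}

Next, we correct the Brownian price $f$, in the manner of the perturbed test functions of \cite{kushner}. For a parameter $K\geq0$ and $x_0/2\leq x\leq L^2$, let
\begin{align}\label{phi}
\varphi(x)\triangleq f(x)-\beta f'(x)\log x+Kw(x),\qquad w(x)\triangleq\frac{1-z}{L^2}-x^{-5/2}.
\end{align}
Extend $\varphi$ continuously to $\mathbb R$ by constants, and let $\Phi'=\varphi$. The second term of $\varphi$ cancels the third-order effects. The last term will absorb the remaining errors, whose size is
\[
\rho_0(x)\triangleq x^{-7/2}+\eta\left(z^{-1}+z^{3/2}\right).
\]
Define the epoch cost at a fixed price by
\[
\mathcal G(x,y)\triangleq\frac1{\bar T}\E\left[\ell(y)+\Phi(x+X(y))-\Phi(x)\right].
\]

\begin{lemma}\label{key}
Fix $K\geq0$. Let $x_0$ be large enough given $K$, and let $L$ be large enough given both. Then $\varphi$ is nondecreasing and $|\varphi|\leq y_0$. On $[x_0/2,L^2]$, we have $|f|\leq y_0$ and $|\varphi^{(j)}|\leq C\theta x^{-j}$ for $j\leq3$. For $x_0\leq x\leq L^2/2$ and $y\in\{f(x),\varphi(x)\}$, we have $\theta^4\leq\rho_0$ and
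\begin{align}\label{keyeq}
\left|\mathcal G(x,y)+\eta x-\lambda_L-K(w'-2fw)\right|\leq C\rho_0.
\end{align}
The constants $C$ do not depend on $K$, $x_0$ or $L$.
\end{lemma}

\begin{proof}
Write $\varphi=f+e$, and put
\[
\varepsilon(x)\triangleq\frac{\theta\log x}x+K\left(\frac{1+z}{L^2}+x^{-5/2}\right).
\]
By (\ref{fb}), $|e^{(j)}|\leq C\varepsilon x^{-j}$ on $[x_0/2,L^2]$ for $j\leq3$. On this interval $z\leq L$, and comparing term by term gives
\begin{align*}
\varepsilon/\theta&\leq x^{-1}\log x+CK\left(L^{-1/2}+x^{-3/2}\right),\\
\theta^4+\varepsilon^2&\leq C(1+K^2)\left(x^{-1/2}\log^2x+L^{-1/2}\right)\rho_0.
\end{align*}
Also, $\theta\leq2/x_0+L^{-1/2}$. For large $x_0$ and $L$, the quantities $\theta$ and $\varepsilon/\theta$ are therefore as small as we wish, and $\theta^4+\varepsilon^2\leq\rho_0$. With (\ref{fb}), this proves every claim except (\ref{keyeq}).

Apply Lemma~\ref{taylor} with $\psi=C\theta$. Using (\ref{mom}), (\ref{ell}), $|y|\leq C\theta$ and $1/x\leq\theta$, we get
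\[
\mathcal G=(y-\varphi)^2+\varphi'-\varphi^2+\left[\frac b3y^3-\frac b2\varphi y^2+\frac\tau2\varphi'y+\frac\mu6\varphi''\right]+O(\theta^4).
\]
The first term is $O(\varepsilon^2)$. Replacing $y$ and $\varphi$ by $f$ in the bracket costs $O(\theta^2\varepsilon)=O(\theta^4+\varepsilon^2)$. By Lemma~\ref{airy} and (\ref{norm}), the bracket then equals
\[
\eta\left(-\frac b6F^3+\frac\tau2FF'+\frac\mu6F''\right)=\eta\beta z^{-3}+O(\rho_0).
\]
Next, $\varphi'-\varphi^2=f'-f^2+e'-2fe-e^2$. By (\ref{ric}), this equals
\[
\eta(aL-x)-\beta\frac{f'}x+\beta\eta\log x+K(w'-2fw)-e^2.
\]
Here $f'/x=\eta z^{-3}+O(\eta/z)$, so the terms in $z^{-3}$ cancel. Finally, $\log x=\log L+\log z$ and $\eta|\log z|\leq\rho_0$. This proves (\ref{keyeq}).
\end{proof}

\subsection{Threshold Policies}

Consider the renewal-type policy with price
\begin{align}\label{policy}
y(q)=f\left(\min\{q+x_0,L^2\}\right).
\end{align}
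On the Gaussian channel, this policy transmits only if the channel gain exceeds $1/(\nu+y(q))$. Since $f$ is increasing, this threshold falls as the backlog grows.

The next lemma shows that the policy rarely visits the backlogs at which our errors are large. The proof is in Appendix~\ref{app3}. Let
\[
\rho(x)\triangleq x^{-7/2}+\eta\left(z^{-1}+z^2\sqrt{\min\{z,L\}}\right).
\]

\begin{lemma}\label{occ}
If $x_0$ is large enough, and $L$ is large enough given $x_0$, then the chain induced by (\ref{policy}) has an invariant law with $\E[\rho(q+x_0)]\leq C\eta$. In particular, this law has a finite mean.
\end{lemma}

We can now solve the parameterized problem.

\begin{theorem}\label{lag}
As $L\to\infty$, $J(\eta)=\lambda_L+O(\eta)$. The upper bound is achieved by the policy (\ref{policy}), with a fixed $x_0$ and started as in Lemma~\ref{red2}.
\end{theorem}

\begin{proof}
{\it Converse.} We verify (\ref{sub}) for the convex function $V(q)=\Phi(q+x_0)$, with $K$ chosen below. Since $f\geq-1/x$,
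\begin{align}\label{absorb}
w'-2fw\geq\eta\left[2(z-1)F(z)-1\right]+\tfrac12x^{-7/2}\geq\tfrac12\rho_0-C\eta.
\end{align}
The last step holds because $2(z-1)F(z)$ is asymptotic to $2/z$ at $0$ and to $2z^{3/2}$ at infinity.

First, let $x_0\leq x\leq L^2/2$. Put $y=\varphi(x)$, $X=X(y)$ and $y_1=\varphi(x+X)$. By the convexity of $\Phi$ and (\ref{fen}), any choice of rates satisfies
\begin{align*}
\ell+\Phi(x+\Delta)&\geq\ell+\Phi(x+X)+y_1(\Delta-X)\\
&\geq\Phi(x+X)-G(y_1)-y_1X\\
&=\ell(y)+\Phi(x+X)-\left[G(y_1)-G(y)-G'(y)(y_1-y)\right].
\end{align*}
By Assumption~\ref{as}(i), the bracket is at most $CT(y_1-y)^2$. We have $|y_1-y|\leq C\theta Z/x$ if $|X|\leq x/2$, and $|y_1-y|\leq2y_0$ always. The bracket thus has mean $O(\theta^2x^{-2}+x^{-4})=O(\theta^4)$. By Lemma~\ref{key} and (\ref{absorb}),
\begin{align}\label{mid}
\frac{\E[\ell+\Phi(x+\Delta)-\Phi(x)]}{\bar T}+\eta x\geq\lambda_L+\left(\frac K2-C_1\right)\rho_0-CK\eta,
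\end{align}
where $C_1$ does not depend on $K$.

Next, let $L^2/2\leq x\leq L^2$. Convexity and (\ref{fen}) give $\ell+\Phi(x+\Delta)-\Phi(x)\geq-G(\varphi(x))$. By (\ref{mom}) and (\ref{ric}), the left hand side of (\ref{mid}) is then at least
\[
\eta x-\varphi^2-C|\varphi|^3=\eta aL-f'-2fe-e^2-C|\varphi|^3,\qquad e=\varphi-f.
\]
As $L\to\infty$ with $K>0$ fixed, we have $f\sim\sqrt z/L$ and $e\sim-Kz/L^2$ uniformly in this range. The terms $f'$, $e^2$ and $\eta\log L$ are all $o(\eta z^{3/2})$. The expression above is therefore at least
\[
\lambda_L+\left(2K-C_2-o(1)\right)\eta z^{3/2},
\]
where $C_2$ does not depend on $K$. For $x>L^2$ we have $\varphi(x)=\varphi(L^2)$, and the same bound applies with $x$ replaced by $L^2$.

Fix $K=\max\{2C_1,C_2\}$, and then fix $x_0$ as in Lemma~\ref{key}. Both depend only on the model. Since $\min\{x,L^2\}\leq\min\{q,L^2\}+x_0$, condition (\ref{sub}) holds with $\lambda=\lambda_L-C\eta$ for all large $L$. Lemma~\ref{red1} gives $(1+CL^{-2})J(\eta)\geq\lambda_L-C\eta$. As $\lambda_L=O(\eta L)$, we get $J(\eta)\geq\lambda_L-C\eta$.

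{\it Achievability.} Take $K=0$, and fix $x_0$ large enough for Lemmas~\ref{key} and~\ref{occ}. We claim that for all $q\geq0$, with $x=q+x_0$,
\begin{align}\label{sup}
\mathcal G(x,y(q))+\eta x\leq\lambda_L+C\rho(x).
\end{align}
For $x\leq L^2/2$, this follows from (\ref{keyeq}) and $\rho_0\leq C\rho$. For $x>L^2/2$, both $y(q)$ and the values of $\varphi$ on $[x/2,\infty)$ are $O(L^{-1/2})$. Hence $\mathcal G\leq CL^{-1/2}$. In this range $\rho(x)\geq c\eta z^2\sqrt L$, which dominates both $L^{-1/2}$ and $\eta x$ up to a constant. This proves (\ref{sup}).

By (\ref{refl}) and $|\varphi|\leq y_0$, unused service increases $\ell+\Phi(q'+x_0)$ by at most $(\nu+y_0)I$. Given $q$, its mean satisfies $\E[I]\leq C(1+q)^{-4}\leq C\rho(x)$, since $x_0$ is fixed. Now average over the invariant law of Lemma~\ref{occ}. The mean change of $\Phi$ is zero, because $\Phi$ is Lipschitz and $\E[q]<\infty$. Thus
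\[
\frac{\E[\ell]}{\bar T}+\eta\E[q]\leq\lambda_L+C\E[\rho(x)]\leq\lambda_L+C\eta,
\]
and Lemma~\ref{red2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R(L)\triangleq aL+\beta\log L-\delta L^3$ and $L_\delta\triangleq\sqrt{a/(3\delta)}$. By (\ref{norm}), $R(L_\delta)$ equals the right hand side of (\ref{law}) up to $O(1)$. Any policy that is feasible for (\ref{prob}) has $\bar Q\geq(J(\eta)-\delta)/\eta$. Taking $L=L_\delta$ in Theorem~\ref{lag} gives $Q^*(\delta)\geq R(L_\delta)-C$.

The function $Q^*$ is finite for $\delta>0$, since $J(\eta)\to0$. It is convex, since one may choose between two policies at random at time $0$. By the lower bound, it diverges as $\delta\to0$. For small $\delta$ it therefore has a subgradient $-1/\eta$, where $\eta\to0$ as $\delta\to0$. Every policy with $\bar Q<\infty$ then satisfies
\[
\bar Q+\frac{\bar P-P_\infty}\eta\geq Q^*(\delta)+\frac\delta\eta.
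\]
By Theorem~\ref{lag}, $Q^*(\delta)\leq R(L)+C$ for $L=\eta^{-1/3}\geq1$. Writing $L=tL_\delta$,
\[
R(L)-R(L_\delta)=-\frac a3L_\delta(t-1)^2(t+2)+\beta\log t.
\]
For $t\geq1/2$, this is bounded above because $|\log t|\leq2|t-1|$. For $t<1/2$, it is at most $-aL_\delta/6+|\beta|\log L_\delta$, which is also bounded above.
\end{proof}

The same convexity argument can be applied within the class of random mixtures of the policies in Theorem~\ref{lag}. Such mixtures therefore attain (\ref{law}).

\section{Numerical Evaluations}

In this section, we evaluate (\ref{consts}) for the Gaussian channel with an arrival rate of one nat per slot. We have $2a^3/27\approx0.9468$.

Consider first a static channel with $H=1$ and i.i.d.\ arrivals. Then $\nu=e$, $r=1/e$, $b=-1/e^2$ and $\tau=0$, while $\sigma^2$ and $\mu$ are the second and third central moments of the arrivals. Hence $\beta=-\sigma^2/3-2\mu/(3\sigma^2)$.

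Consider next constant arrivals, and a Markov channel that switches with probability $p\in(0,1)$ between the gain $1$ and a gain below $e^{-2}$. We start an epoch at every good slot. Then $\nu=e^2$, $r=1/(2\nu)$, $b=-1/(2\nu^2)$, $\tau=0$, $\sigma^2=(1-p)/p$ and $\mu=3\sigma^4$.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
Setting & $\sqrt\kappa$ & $\beta/2$\\
\hline
Static channel, arrivals uniform on $\{0,2\}$ & $1.604$ & $-1/6$\\
Static channel, Poisson arrivals & $1.604$ & $-1/2$\\
Static channel, exponential arrivals & $1.604$ & $-5/6$\\
Two-state Markov channel & $3.741\,(1-p)/p$ & $-\frac43(1-p)/p$
\end{tabular}
\caption{Coefficients of $\delta^{-1/2}$ and $\log(1/\delta)$ in the optimal backlog.}
\label{tab}
\end{table}

The results are listed in Table~\ref{tab}. The three static examples have the same Brownian approximation, yet their optimal delays differ by unbounded amounts as $\delta\to0$. For $p=1/2$, the Markov channel is i.i.d.\ and can also be analyzed with $T=1$. This gives different intermediate values, $\tau=1/\nu$ and $\mu=0$, and the same $\beta=-8/3$, as Theorem~\ref{main} requires.

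\section{Conclusion and Discussion}

The optimal tradeoff between power and delay on a single fading link has been characterized up to a bounded additive delay, in the regime of small excess power. The leading term has been identified through the first zero of the Airy function, and an explicit logarithmic correction has been derived. The tradeoff is attained by water-filling with a backlog-dependent level, updated once per renewal epoch. The converse holds even if the transmitter sees each epoch in advance.

We have not determined the bounded term in (\ref{law}). Assumption~\ref{as} excludes piecewise linear power functions, for which the tradeoff has a different order \cite{neely}, as well as heavy-tailed inputs. For several users, the equation for the price becomes a partial differential equation on an orthant, and we do not know an explicit form of the corresponding constant.

\section{Appendix}

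\subsection{Proof of Lemma~\ref{red1}}\label{app1}

We may assume that $\bar P<\infty$. By (\ref{fen}) with $y=y_0$, the total amount sent in an epoch is at most $Z+\ell/y_0$. An epoch that starts with backlog $q$ therefore satisfies
\begin{align*}
\sum_t\min\{Q_t,L^2\}&\geq T\min\{q,L^2\}-T\min\{L^2,Z+\ell/y_0\}\\
&\geq T\min\{q,L^2\}-Z^3-L\ell/y_0,
\end{align*}
where the last step follows by separating the cases $T\leq L$ and $T>L$. Let $\chi\triangleq1+1/(y_0L^2)$. Conditioned on the previous epochs, (\ref{sub}) gives
\begin{align}\label{one}
\E\Big[\chi\ell+\eta\sum_t\min\{Q_t,L^2\}+V(q+\Delta)-V(q)\Big]\geq\bar T\lambda-\eta\E[Z^3].
\end{align}

Fix $n$, and modify the policy so that it is silent after slot $n$. Let $N\leq n$ be the index of the epoch that contains slot $n$. The event $\{N\geq k\}$ is determined by the first $k-1$ epochs, so we may sum (\ref{one}) over the epochs $k\leq N$. By Wald's identity $\bar T\E[N]\geq n$, and the right hand sides add up to at least $n(\lambda-C\eta)$.

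Let $Z_N$ be the value of $Z$ in epoch $N$. Summing over the possible starting slots of this epoch gives $\E[Z_N]\leq\E[TZ]$. The slots after $n$ contribute at most $(\chi\nu+\eta L^2)Z_N$ to the left hand side, because $g(h,\nu)\leq\nu u(h,\nu)$. The terms in $V$ telescope to at most a constant times $Q_n+Z_N$. Hence
\[
\chi\sum_{t=1}^n\E[\ell_t]+\eta\sum_{t=1}^n\E[Q_t]\geq n(\lambda-C\eta)-C'(1+\E[Q_n]),
\]
where $C'$ does not depend on $n$. Since $\bar Q<\infty$, there is a subsequence along which $\E[Q_n]$ is bounded. Divide by $n$ and use (\ref{power}) along this subsequence. This gives the stated inequality, and $\ell_t\geq0$ gives $\bar P\geq P_\infty$. \qed

\subsection{Proof of Lemma~\ref{red2}}\label{app2}

Run a virtual queue whose initial backlog has the invariant law. In each slot, send the smaller of the virtual transmission and the real data available. By induction, the real backlog and power never exceed the virtual ones. It thus suffices to bound the virtual system.

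Let $c_k$ be either the excess power or the total backlog in the $k$th epoch. In each case the $c_k$ are nonnegative, identically distributed and integrable. Fix $\gamma>1$. The first $n$ slots always lie in the first $n$ epochs. Outside an event $B_n$ of vanishing probability, they lie in the first $\lceil\gamma n/\bar T\rceil$ epochs. Their expected cost is therefore at most
\[
\lceil\gamma n/\bar T\rceil\,\E[c_1]+\sum_{k=1}^n\E[c_k;B_n]=\gamma n\E[c_1]/\bar T+o(n),
\]
by uniform integrability. Let $\gamma\to1$, and use (\ref{power}) and $\sum_tQ_t\leq Tq+Z^2$. This gives $\bar P-P_\infty\leq\E[\ell]/\bar T$ and $\bar Q\leq\E[q]+C$. \qed

\subsection{Proof of Lemma~\ref{occ}}\label{app3}

Let $K_1\geq1$ be a constant chosen below. Let $W'=\omega$, where
\[
\omega(x)\triangleq K_1\frac{z^2-1}{L^2}+x^{-5/2}-x^{-2},\qquad x\geq x_0/2,
\]
and $\omega$ is extended continuously by a constant for $x<x_0/2$. Then $\omega\leq0$ for $x\leq L$, and $W$ is bounded below on $[x_0,\infty)$.

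Write $y=y(q)$, $x=q+x_0$ and $\hat z=\min\{z,L\}$. By (\ref{fb}), for all $q\geq0$ we have $|y|\leq C\theta$ and $0\leq y+1/x\leq Cz/L$. Therefore
\begin{align*}
\omega'-2y\omega&=K_1\eta\left[2z-2(z^2-1)F(\hat z)\right]-\tfrac12x^{-7/2}+2\left(y+\frac1x\right)\left(x^{-2}-x^{-5/2}\right)\\
&\leq K_1\eta\left[2z-2(z^2-1)F(\hat z)\right]-\tfrac12x^{-7/2}+C_3\frac\eta z.
\end{align*}
By Lemma~\ref{airy}, the square bracket is at most $C-z^{-1}-z^2\sqrt{\hat z}$, uniformly for large $L$. Choosing $K_1=C_3+1$ gives
\[
\omega'-2y\omega\leq-\rho/2+C\eta.
\]

Apply Lemma~\ref{taylor} with $\psi=C\left((1+z^2)L^{-2}+x^{-2}\right)$. By (\ref{mom}),
\[
\frac{\E[W(x+X(y))-W(x)]}{\bar T}=\omega'-2y\omega+O(\psi\theta^2+x^{-4}).
\]
Using $\theta^2\leq2x^{-2}+2\hat z/L^2$, the error is at most
\[
C\left(x^{-4}+\frac\eta{zx}+\frac\eta{zL}+\frac\eta L+\frac{\eta(1+z^2)\hat z}L\right)\leq C\left(x^{-1/2}+L^{-1/2}\right)\rho.
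\]
This is at most $\rho/4$ when $x_0$ and $L$ are large.

It remains to account for unused service. If $I>0$, then $q'\leq Z$ by (\ref{refl}), so $W(q'+x_0)-W(x+X(y))$ is an integral of $\omega$ over an interval of length $I\leq Z$ that lies below $x_0+Z$. Take $L\geq2x_0$. The integral is nonpositive if $Z\leq L/2$, and is at most $CZ^3$ otherwise. Its mean is therefore at most $C\eta$. Altogether,
\[
\frac{\E[W(q'+x_0)-W(q+x_0)]}{\bar T}\leq-\frac{\rho(q+x_0)}4+C\eta,\qquad q\geq0.
\]

Let $q_k$ be the backlog at the start of epoch $k$, with $q_1=0$. Summing the last inequality, and using that $W$ is bounded below, gives
\[
\limsup_{m\to\infty}\frac1m\sum_{k=1}^m\E[\rho(q_k+x_0)]\leq C\eta.
\]
Since $\rho(x)\to\infty$ as $x\to\infty$, the averages of the laws of $q_1,\dots,q_m$ are tight. The chain is Feller, so any weak limit point is invariant. As $\rho$ is continuous and nonnegative, such a limit satisfies $\E[\rho(q+x_0)]\leq C\eta$. Its mean is finite because $\rho$ grows quadratically. \qed

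\end{document}
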